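# A short proof of Terras's theorem on factorizing F-matrices for $Y(\mathfrak{sl}_2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terras gave an explicit recursion for matrices $F$ that factorize the $R$-matrices of the XXX chain with arbitrary spins. We prove her theorem from two commutation relations, one conjugation in $\mathfrak{sl}_2$, and Lagrange interpolation. The conjugation shows that the rows of $F$ are Bethe covectors, and factorization follows at once. The proof does not use the functional Bethe ansatz, the entries $A$ and $B$ of the monodromy matrix, the quantum determinant, or irreducibility.

## 1. Previous work and what is new

Maillet and Sanchez de Santos [1] introduced factorizing $F$-matrices and constructed them for spin $1/2$. Albert, Boos, Flume and Ruhlig [2] treated the vector representation of $\mathfrak{sl}_n$. Mc Ateer and Wheeler [3] gave a diagrammatic treatment of the spin-$1/2$ case.

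The theorem for arbitrary spins and any number of sites is due to Terras [4, Theorem 1]. Her proof has three stages. Sklyanin's functional Bethe ansatz [5] and the quantum determinant give symmetric formulas for all four entries $A,B,C,D$ of the monodromy matrix. Three operator equations are then solved to find the change of basis. Finally, irreducibility and Schur's lemma give the factorization.

Pfeiffer [6] avoided the functional Bethe ansatz for two sites, including infinite-dimensional ones. He diagonalizes $D(u)$ explicitly and solves recursions for the diagonal part of the twist. Gautam, Toledano Laredo and Wendlandt [7] constructed the triangular part of the Yangian $R$-matrix as a twist for every simple Lie algebra.

The covectors used below are well known. They form the Gelfand–Tsetlin, or separated-variables, basis, which goes back to Tarasov [8]; see [9], [10, Theorem 3.9] and [11, §3]. That the separated-variables basis is the $F$-basis is Terras's observation, recalled in [12, §2.2]. Yang and Zinn-Justin [13] define higher-spin $R$-matrices as ratios of closely related matrices of specialized weight functions. Using this explicit basis shortens the first stage of Terras's proof, but one still has to derive her formula for $F$.

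**What is new** is a direct identification of Terras's recursion with these covectors (Step 2 below), which I have not seen elsewhere. It replaces the three operator equations and also proves that the covectors are a basis. Steps 1 and 3 are standard arguments for this basis, and Step 4 is the familiar covariance of Bethe vectors. All four steps are proved in full.

| Task | Route through [4], shortened by [8–11] | Here |
|---|---|---|
| Basis property | A separate argument | A by-product of Step 2 |
| Triangular factor of $F$ | Solve an operator equation for all $u$, order by order | One conjugation at one value of $u$ |
| Diagonal factor of $F$ | Solve two more equations, involving all four entries | Read off one component |
| Factorization | Symmetry of all four entries, irreducibility, Schur's lemma | Move $R$ through a product of $C$'s |

## 2. The statement

### The chain

Fix $\eta\in\mathbb C^\times$, spins $l_1,\dots,l_N\in\frac12\mathbb Z_{\ge0}$, and $\delta_1,\dots,\delta_N\in\mathbb C$. Put

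$$
\xi_{n,j}=\delta_n+\eta(l_n-j),\qquad \Lambda_n=\{\xi_{n,j}:0\le j\le 2l_n\},
$$

$$
a_n(u)=u-\delta_n+\eta l_n,\qquad a(u)=\prod_{n=1}^N a_n(u).
$$

We assume Terras's non-intersection condition [4, §3]:

$$
\Lambda_i\cap\Lambda_n=\varnothing\qquad(i\ne n).\tag{H}
$$

Thus the only zero of $a$ in $\Lambda_n$ is its last point $\xi_{n,2l_n}$.

Operators act on covectors from the right. The spin-$l_n$ module $V_n$ has a dual basis $\langle j|$, $0\le j\le 2l_n$, with

$$
\langle j|S_n^z=(l_n-j)\langle j|,\qquad
\langle j|S_n^+=(2l_n-j)\langle j+1|,\qquad
\langle j|S_n^-=j\langle j-1|.
$$

Setting $X_n=\delta_n+\eta S_n^z$, we have

$$
\langle j|X_n=\xi_{n,j}\langle j|,\qquad
\langle j|\,\eta S_n^+=a_n(\xi_{n,j})\langle j+1|.\tag{1}
$$

The space $\mathcal H=V_1\otimes\dots\otimes V_N$ has the dual basis $\langle m|=\langle m_1,\dots,m_N|$. Its monodromy matrix is

$$
T(u)=L_N(u)\cdots L_1(u)=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix},\qquad
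L_n(u)=\begin{pmatrix}u-\delta_n+\eta S_n^z&\eta S_n^-\\ \eta S_n^+&u-X_n\end{pmatrix}.
$$

**A prime always denotes the same object for the sites $2,\dots,N$.** The bottom row of $T=T'L_1$ reads

$$
C(u)=(u-\delta_1+\eta S_1^z)\,C'(u)+\eta S_1^+D'(u),\tag{2}
$$

$$
D(u)=(u-X_1)\,D'(u)+\eta S_1^-C'(u).\tag{3}
$$

The entries of $T$ satisfy the defining relations of the Yangian,

$$
(u-v)[T_{ij}(u),T_{kl}(v)]=\eta\bigl(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\bigr).
$$

We need two of them: $[C(u),C(v)]=0$, and

$$
(u-v)\,C(v)D(u)=(u-v+\eta)\,D(u)C(v)-\eta\,D(v)C(u).\tag{4}
$$

### Terras's matrices

Define the explicit operators

$$
\widetilde D(u)=\prod_n(u-X_n),\qquad
\widetilde C(u)=\sum_n\Bigl\{\prod_{i\ne n}\frac{(u-X_i)\,a_i(X_n)}{X_n-X_i}\Bigr\}\,\eta S_n^+ .\tag{5}
$$

No relation between these and $C,D$ is assumed. Set $F=1$ for one site. For $N\ge2$, set

$$
F=Q\,\Bigl(\sum_{k=0}^{2l_1}\frac1{k!}\bigl[\widetilde C'(X_1)\widetilde D'(X_1)^{-1}\bigr]^k(S_1^-)^k\Bigr)F',
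$$

$$
Q=\prod_{k\ge1}\frac{\widetilde D'(X_1+k\eta)\;a'(\xi_{1,0}+k\eta)}{\widetilde D'(\xi_{1,0}+k\eta)\;a'(X_1+k\eta)} .
$$

On a row with first index $j$, the operator $X_1$ takes the value $\xi_{1,j}=\xi_{1,0}-j\eta$. Since $\widetilde D'(u)/a'(u)\to1$ as $u\to\infty$, the product $Q$ telescopes. As in [4], it is read as the resulting finite product. Row by row, the definition is therefore

$$
\langle j,m'|F=\langle j,m'|\;Q_j\,\exp\bigl(\widetilde E_jS_1^-\bigr)\,F',\tag{6}
$$

where

$$
Q_j=\prod_{k=0}^{j-1}\frac{\widetilde D'(\xi_{1,k})}{a'(\xi_{1,k})},\qquad
\widetilde E_j=\widetilde C'(\xi_{1,j})\,\widetilde D'(\xi_{1,j})^{-1}.
$$

By (H), all these expressions are defined and $Q$ is an invertible diagonal matrix. The sum over $k$ is unipotent, because its terms with $k\ge1$ lower the first index. Hence **$F$ is invertible**.

### The theorem

For $\sigma\in\mathfrak S_N$, a subscript $\sigma$ denotes the same construction on the same space $\mathcal H$, with the sites taken in the order $\sigma(1),\dots,\sigma(N)$. For example, $T_\sigma=L_{\sigma(N)}\cdots L_{\sigma(1)}$.

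Let $R^\sigma$ be the product of two-site $R$-matrices that carries out this reordering. Each factor preserves total spin and is normalized to be $1$ on the highest weight line. Thus

$$
R^\sigma T(u)=T_\sigma(u)R^\sigma,\qquad \langle 0|R^\sigma=\langle 0|,\tag{7}
$$

where $\langle0|=\langle0,\dots,0|$. As in [4], the $R$-matrices are part of the given data. Section 4 shows that their existence also follows from our method.

**Theorem.** *Assume (H).*

**(a)** *The row $\langle m|F$ equals*

$$
\psi_m:=\langle0|\prod_{n=1}^N\ \prod_{j=0}^{m_n-1}\frac{C(\xi_{n,j})}{a(\xi_{n,j})}.
$$

**(b)** *$FD(u)=\widetilde D(u)F$ and $FC(u)=\widetilde C(u)F$.*

**(c)** *$F_\sigma R^\sigma=F$ for every $\sigma\in\mathfrak S_N$.*

Part (c), together with the invertibility of $F$, is Theorem 1 of [4].

## 3. The proof

Write $e_n$ for the $n$-th unit vector. Since the $C$'s commute, the definition of $\psi_m$ gives

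$$
\psi_m\,C(\xi_{n,m_n})=a(\xi_{n,m_n})\,\psi_{m+e_n}\qquad(m_n<2l_n).\tag{8}
$$

After a preliminary step, we prove (a) and (b) together by induction on $N$, and then deduce (c).

### Step 1. The action of $D$

Let $\chi$ be a covector, $v$ a number and $q$ a scalar polynomial. Relation (4) gives the rule

$$
\chi D(u)=(u-v)q(u)\,\chi\quad\Longrightarrow\quad
\chi C(v)\,D(u)=(u-v+\eta)q(u)\,\chi C(v),\tag{9}
$$

because $\chi D(v)=0$. In words, $C(v)$ moves a root $v$ of the eigenvalue to $v-\eta$.

Iterating (3) and using $\langle0|S_n^-=0$, we find $\langle0|D(u)=\prod_n(u-\xi_{n,0})\langle0|$. Then (8) and (9) give

$$
\psi_mD(u)=\prod_n(u-\xi_{n,m_n})\;\psi_m.\tag{10}
$$

### Step 2. Proof of (a)

For $N=1$ we have $C=\eta S_1^+$, and (a) follows from (1). Let $N\ge2$, and assume (a) and (b) for the primed chain.

Write $m=(j,m')$ and $x=\xi_{1,j}$. The operator $D'(x)$ is conjugate to $\widetilde D'(x)$, so it is invertible. Put $E_j=C'(x)D'(x)^{-1}$, which commutes with all operators at site 1. By (3) and $[X_1,S_1^-]=-\eta S_1^-$,

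$$
D(x)\,D'(x)^{-1}=x-X_1+\eta E_jS_1^-=e^{-E_jS_1^-}\,(x-X_1)\,e^{E_jS_1^-}.
$$

By (10), $\psi_mD(x)=0$. Hence $\psi_m\,e^{-E_jS_1^-}$ is annihilated by $x-X_1$, which means that

$$
\psi_{(j,m')}=\bigl(\langle j|\otimes\phi_j\bigr)\,e^{E_jS_1^-}\tag{11}
$$

for some covector $\phi_j$ of the primed chain. In particular, $\psi_{(j,m')}$ is $\langle j|\otimes\phi_j$ plus terms with smaller first index.

It remains to find $\phi_j$. The first term of (2) preserves the first index, and the second raises it by one. So the component of $\psi_{(0,m')}$ with first index $0$ comes from first terms only, and these act there as $a_1(u)C'(u)$. Since $a=a_1a'$,

$$
\phi_0=\psi'_{m'}=\langle m'|F'.
$$

For $j<2l_1$, take the component with first index $j+1$ in $\psi_{(j+1,m')}=\psi_{(j,m')}C(x)/a(x)$. Only the second term of (2) contributes, and (1) gives

$$
\phi_{j+1}=\phi_j\,\frac{D'(\xi_{1,j})}{a'(\xi_{1,j})}.
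$$

By (b) for the primed chain, it follows that $\phi_j=\langle m'|Q_jF'$ and that $F'E_j=\widetilde E_jF'$. Substituting these into (11) gives the right side of (6). This proves (a).

### Step 3. Proof of (b)

By (a), equation (10) says that $FD=\widetilde DF$. Also, the $\psi_m$ are a basis, because they are the rows of an invertible matrix.

Fix $m$ and put $x_n=\xi_{n,m_n}$. Suppose that $m_n=2l_n$. By (9), the covector $\chi=\psi_mC(x_n)$ satisfies $\chi D(u)=p(u)\chi$, where $p$ has no root in $\Lambda_n$, by (H). Every eigenvalue in (10) has a root in $\Lambda_n$, so $\chi=0$. Thus (8) also holds for $m_n=2l_n$, with right side zero.

The polynomial $C(u)$ has degree less than $N$, and the $N$ points $x_n$ are distinct. Lagrange interpolation gives

$$
\psi_mC(u)=\sum_{n:\ m_n<2l_n}\Bigl\{\prod_{i\ne n}\frac{u-x_i}{x_n-x_i}\Bigr\}\,a(x_n)\,\psi_{m+e_n}.
$$

By (1), (5) and (a), the right side is $\langle m|\widetilde C(u)F$. This proves (b) and completes the induction.

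### Step 4. Proof of (c)

Apply (a) to the reordered chain. The points $\xi_{n,j}$ and the polynomial $a$ do not depend on the order of the sites. So, by (7),

$$
\langle m|F_\sigma R^\sigma
=\langle0|\prod_{n}\prod_{j<m_n}\frac{C_\sigma(\xi_{n,j})}{a(\xi_{n,j})}\;R^\sigma
=\langle0|R^\sigma\prod_{n}\prod_{j<m_n}\frac{C(\xi_{n,j})}{a(\xi_{n,j})}
=\langle m|F .\qquad\blacksquare
$$

## 4. Complements

Nothing in this section is used in the proof above.

### The hypotheses

The normalization in (7) is forced, since it is row $0$ of (c).

Condition (H) is what makes the inverses in Terras's formulas exist, and it cannot simply be dropped. For two spin-$1/2$ sites with $\delta_1=\delta_2$, the $R$-matrix is the flip $P$, and $F_{(12)}=PFP$ for any family $F$. Then (c) would say $PF=F$, which is impossible for invertible $F$.

Since (H) excludes only finitely many hyperplanes, (c) is also an identity of rational functions of $\delta_1,\dots,\delta_N$. It therefore holds wherever its terms are regular.

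### The entries $A$ and $B$, and the existence of $R^\sigma$

The remaining formulas of [4, Proposition 3] follow quickly. Put $d(u)=\prod_n(u-\xi_{n,0})$. We use the standard quantum determinant identities (see [5] or [14, Chapter 1]):

$$
D(u)A(u-\eta)-C(u)B(u-\eta)=D(u-\eta)A(u)-B(u-\eta)C(u)=a(u)\,d(u-\eta).\tag{12}
$$

Keep the notation $x_n=\xi_{n,m_n}$. If $m_n>0$, apply the first expression in (12), at $u=x_n+\eta$, to $\psi_{m-e_n}$. By (10) and (8), this gives

$$
\psi_mB(x_n)=-d(x_n)\,\psi_{m-e_n}.
$$

If $m_n=0$, use the Yangian relation

$$
(u-v)B(v)D(u)=(u-v-\eta)D(u)B(v)+\eta D(v)B(u).
$$

It shows that $B(x_n)$ moves the root $x_n$ to $x_n+\eta\notin\Lambda_n$. Hence $\psi_mB(x_n)=0$, as in Step 3. Since $B(u)$ has degree less than $N$, interpolation gives

$$
FB(u)F^{-1}=\sum_n\Bigl\{\prod_{i\ne n}\frac{(u-X_i)(X_n-\xi_{i,0})}{X_n-X_i}\Bigr\}\,\eta S_n^- .
$$

The second expression in (12) then determines $FA(u)F^{-1}$.

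All four entries of $FTF^{-1}$ are therefore independent of the order of the sites. This conclusion used only (a) and (b), whose proofs do not involve $R^\sigma$. It shows that $F_\sigma^{-1}F$ satisfies (7), and Step 4 shows that no other operator does. So the argument also proves that the normalized $R$-matrices exist and are unique under (H).
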